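\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\iGr}{\operatorname{iGr}}
\newcommand{\pbar}{\,|\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
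\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Singular BGG resolutions over symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every symplectic Grassmannian, we determine the integral infinitesimal characters whose orbit is covered by complete BGG resolutions, and we prove that the resulting complexes of invariant differential operators are locally exact. Over the Lagrangian Grassmannian this includes every singularity, and the complexes are exact on every convex subset of the big cell. Exactness follows from a sharp vanishing theorem for twistor spaces, which proves one conjecture of Mrđen and corrects another.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A finite-dimensional irreducible module over a complex semisimple Lie algebra has a resolution by Verma modules \cite{BGG}, and by generalized Verma modules for any parabolic subalgebra \cite{Lep}. The dual object is a locally exact complex of invariant differential operators on $G/P$ \cite{CSS}. Each weight of the regular orbit is used in it exactly once.

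In singular infinitesimal character, the algebraic side is understood when $G/P$ is Hermitian symmetric, by work of Enright--Shelton \cite{ES}, Enright--Hunziker \cite{EH} and Boe--Hunziker \cite{BH}. The Borel case is studied in \cite{MM}. On the geometric side, singular BGG complexes have been obtained from the Penrose transform by Pandžić and Souček in type A \cite{PS}, by Mrđen over the Lagrangian Grassmannian \cite{Mr}, and by Husadžić and Mrđen over $\iGr(2,2n)$ \cite{HM}; see \cite{Sal} for an orthogonal case. The papers \cite{Mr,HM} treat characters orthogonal to a single root, which in \cite{HM} must be short, and they prove exactness over the big cell. Local exactness and higher singularities are the subject of two conjectures in \cite{Mr}. The problem of treating all maximal parabolics of type C is raised in \cite{HM}.

We consider all symplectic Grassmannians $\iGr(k,2n)$ and all integral characters. Let $S_i$ be the set of positive integers that occur exactly $i$ times among the absolute values of the coordinates of the character. Call its orbit \emph{mixed} if
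\begin{equation}\label{eq:mixed}
S_1\neq\emptyset,\qquad S_2\neq\emptyset,\qquad |S_3|<n-k<|S_1|+|S_2|+|S_3|,
\end{equation}
and \emph{pure} otherwise. For $k=n$ every orbit is pure. We prove the following.
\begin{enumerate}
\item Every linkage class in an orbit has a complete BGG resolution if and only if the orbit is pure (Theorem \ref{thm:classification}).
\item The dual complexes are exact as complexes of sheaves, and over the big cell. For $k=n$ they are exact over every convex open subset of the big cell. The kernel of the first operator is a cohomology group of a twistor space (Theorem \ref{thm:exact}, Corollary \ref{cor:main}).
\item For any double fibration of flag manifolds, the twistor space of a small ball has coherent cohomological dimension exactly equal to the dimension of the compact fibre. In the Hermitian case this holds for every convex open set (Theorem \ref{thm:vanishing}). Consequently the first conjecture of \cite{Mr} is true, and the second is false as stated but true with a larger, optimal bound (Corollary \ref{cor:conj}).
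\end{enumerate}

For $k=n$, the existence of the resolutions by generalized Verma modules is known \cite{BH}. Exactness on convex sets could also be deduced from it by the Ehrenpreis--Malgrange--Palamodov theorem, since the operators then have constant coefficients. That route says nothing about twistor spaces. For $k<n$ the operators no longer have constant coefficients, and the Hermitian theory of \cite{ES,BH} does not apply.

\subsection{Parabolic subalgebras}
Let $G$ be a connected, simply connected complex semisimple group with Weyl group $W$. Let $P=LU$ be a standard parabolic subgroup, $U^-$ the opposite unipotent radical, and $K$ the standard compact form of $L$. The grading element $E$ is central in $\fl$ and has positive integer eigenvalues on $\fu$.

All weights are integral and are written in $\rho$-shifted coordinates. If $\nu$ is strictly dominant for $\fl$, then $F(\nu)$ is the irreducible $L$-module of highest weight $\nu-\rho$. We put $M(\nu)=M_\fp(\nu)=U(\fg)\otimes_{U(\fp)}F(\nu)$ and write $V(\nu)$ for its simple quotient. The \emph{orbit} $\Omega$ of $\lambda$ is the set of weights in $W\lambda$ that are strictly dominant for $\fl$. We always assume $\Omega\ne\emptyset$.

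\subsection{Algebraic setup}
We use the parabolic category $\cO^\fp$ and its duality $M\mapsto M^\vee$ \cite[Ch.~9]{Hum}. Let $\preceq$ be the partial order on $\Omega$ generated by $\kappa\preceq\nu$ when $[M(\nu):V(\kappa)]\neq0$. Its connected components are the \emph{linkage classes}. If $\kappa\prec\nu$, then $\kappa(E)<\nu(E)$. The class $[V(\nu)]$ is an integral combination of the $[M(\kappa)]$ with $\kappa\preceq\nu$. By BGG reciprocity,
\begin{equation}\label{eq:ext}
\Ext^1_{\cO^\fp}(M(\nu),V(\kappa))\neq0\quad\Longrightarrow\quad\nu\prec\kappa .
\end{equation}
It follows that simple modules with incomparable weights have no extensions.

Put $\chi(\xi)=0$ if $\xi$ is $\fl$-singular. Otherwise put $\chi(\xi)=(-1)^{l(v)}[M(v\xi)]$, where $v\in W_\fl$ makes $\xi$ dominant for $\fl$. The Jantzen sum formula (\cite{Jan}; see also \cite[Thm.~4.8]{HX}) gives a filtration $M(\nu)\supset M^1\supset M^2\supset\cdots$ with $M(\nu)/M^1=V(\nu)$ and
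\begin{equation}\label{eq:jantzen}
\sum_{i>0}[M^i]=\sum_{\beta\in\Delta(\fu),\ \langle\nu,\beta\rangle>0}\chi(\sigma_\beta\nu).
\end{equation}
Write $\nu\leadsto\nu'$ if $[M(\nu')]$ has a non-zero coefficient on the right. By induction, $\kappa\prec\nu$ implies that there is a chain $\nu\leadsto\cdots\leadsto\kappa$.

\begin{definition}
A \emph{complete BGG resolution} of a linkage class $\Lambda$ is an exact sequence $0\to C_r\to\cdots\to C_0\to V\to0$ of $\fg$-modules, with $V$ simple and $\bigoplus_iC_i\cong\bigoplus_{\nu\in\Lambda}M(\nu)$.
\end{definition}

\subsection{Geometric setup}
Let $\cO_\fp(\nu)$ be the sheaf of holomorphic sections of $G\times_PF(\nu)^*$. Homomorphisms $M(\kappa)\to M(\nu)$ correspond to $G$-invariant differential operators $\cO_\fp(\nu)\to\cO_\fp(\kappa)$ \cite[Ch.~11]{BE}. Identify the big cell with $U^-$. For $X\subseteq U^-$ open, the correspondence is induced by
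\begin{equation}\label{eq:duality}
\Gamma(X,\cO_\fp(\nu))=\Hom_{U(\fu^-)}(M(\nu),\cO(X)),
\end{equation}
where $U(\fu^-)$ acts on $\cO(X)$ by left-invariant operators. Evaluation at the identity identifies the polynomial sections with the graded dual of $M(\nu)$.

\subsection{The Penrose transform}
Let $R=L_RU_R$ be a second standard parabolic subgroup and put $Q=P\cap R$. The projections $\eta\colon G/Q\to G/R$ and $\tau\colon G/Q\to G/P$ form a double fibration. Put
\[ \Fb=P/Q=L/(L\cap R),\qquad q=\dim\Fb . \]
For $X\subseteq U^-$ open, let $Y=\tau^{-1}(X)\cong X\times\Fb$. The \emph{twistor space} of $X$ is $Z=\eta(Y)$.

Let $\mu$ be strictly dominant for $\fl_R$, and let $W^\fq_\fr$ be the set of $w\in W_{\fl_R}$ for which $w\mu$ is dominant for $\fl\cap\fl_R$. Lepowsky's resolution for $\fl_R$, induced to $\fg$, resolves $M_\fr(\mu)$ by the modules $M_\fq(w\mu)$ in degrees $l(w)$, $w\in W_\fr^\fq$. Its dual is the \emph{relative BGG resolution} $(\Delta^\bullet,\delta)$ of the sheaf $\eta^{-1}\cO_\fr(\mu)$ \cite{BE}. If the fibres of $\eta\colon Y\to Z$ are smoothly contractible, then $H^i(Y,\eta^{-1}\cO_\fr(\mu))\cong H^i(Z,\cO_\fr(\mu))$ \cite{Buc}.

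We say that $w\in W^\fq_\fr$ \emph{survives} if $w\mu$ is $\fl$-regular. In that case let $\nu_w$ be its $\fl$-dominant $W_\fl$-conjugate, and put
\[ p(w)=\#\{\alpha\in\Delta(\fl\cap\fu_R):\langle w\mu,\alpha\rangle>0\},\qquad d(w)=l(w)-p(w). \]
By Bott's theorem, the cohomology of $\cO_\fq(w\mu)$ on $\Fb$ is $F(\nu_w)^*$, placed in degree $q-p(w)$. It is zero if $w$ does not survive. So $\nu_w$ occurs in total degree $q+d(w)$. Let $\Omega_i=\{\nu_w:d(w)=i\}$.

\begin{definition}
The pair $(R,\mu)$ is a \emph{twistor datum} if
\begin{enumerate}
\item[(T1)] $M_\fr(\mu)$ is simple;
\item[(T2)] the weights $\nu_w$ are distinct, and $d(w)\geq0$ for all surviving $w$;
\item[(T3)] each $\Omega_i$ is an antichain for $\preceq$.
\end{enumerate}
\end{definition}

\section{Structure of the singular orbits}

\subsection{Type C}
Let $G=\Sp(2n,\C)$ and let $P=P_k$ be the stabilizer of an isotropic $k$-plane, so that $G/P=\iGr(k,2n)$. A weight of $\Omega$ has the form $\nu=(x\pbar y)$. Here $x$ is a set of $k$ integers and $y$ is a set of $n-k$ positive integers, both listed in decreasing order.

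A positive integer $c$ has three possible \emph{places} in $\nu$: $c\in x$, $-c\in x$ and $c\in y$. So it occurs at most three times among the absolute values of the coordinates. Zero occurs $z\in\{0,1\}$ times, and lies in $x$. Put
\[ S=S_1\cup S_2\cup S_3,\qquad m=n-k-|S_3|. \]
The elements of $S_3$ fill all three places, and exactly $m$ elements of $S_1\cup S_2$ lie in $y$.

\subsection{Pure orbits}
By \eqref{eq:mixed}, a pure orbit falls under one of the following cases. If both apply, choose either.
\begin{enumerate}
\item[(I)] $S_2=\emptyset$ or $m=0$. Then $\pm S_2\subseteq x$ for all $\nu\in\Omega$. Put $T=S_1$ and $j=|S_1|-m$.
\item[(II)] $S_1=\emptyset$ or $m=|S_1|+|S_2|$. Then $S_1\subseteq y$ for all $\nu\in\Omega$. Put $T=S_2$ and $j=m-|S_1|$.
\end{enumerate}
Let $\bfe_c$, $c\in S$, be the standard basis of $\R^S$, and put $\bfe_{-c}=-\bfe_c$ and $\bfe_0=0$. To $\nu=(x\pbar y)$ attach the vector
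\[ e(\nu)=\sum_{u\in x}\bfe_u . \]
This is a bijection from $\Omega$ onto the set of vectors $e\in\{0,\pm1\}^T$ with exactly $j$ non-zero entries. An element $t\in T$ with $e_t\neq0$ lies in $y$ in case (II), and does not in case (I). For $k=n$, $e(\nu)$ plays the role of the Lascoux--Sch\"utzenberger words used in \cite{Mr}.

Define a root system $\Phi\subset\R^T$ as follows. It is of type D in case (I) with $z=1$ and in case (II) with $z=0$. Otherwise it is of type C. Its positive roots are $\bfe_t\pm\bfe_{t'}$ for $t>t'$, together with the $2\bfe_t$ in type C. Put
\[ \deg\nu=\#\{\gamma\in\Phi^+:\langle e(\nu),\gamma\rangle<0\}. \]
A pair $t>t'$ contributes
\begin{equation}\label{eq:pair}
0\ \text{ if }e_t=1,\qquad |e_{t'}|\ \text{ if }e_t=0,\qquad 2-|e_{t'}|\ \text{ if }e_t=-1,
\end{equation}
and in type C each entry $-1$ contributes one more.

The vectors $e(\nu)$ form two $W_\Phi$-orbits if $\Phi$ is of type D and $j=|T|>0$, and one orbit otherwise. Each $W_\Phi$-orbit is a regular Hasse diagram for $\Phi$ with length function $\deg$. In particular it has exactly one element of degree $0$.

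Linkage via \eqref{eq:jantzen} is studied in general in \cite{Xiao}. We need only the following.

\begin{proposition}\label{prop:linkage}
If $\Omega$ is pure and $\kappa\prec\nu$, then $e(\kappa)\in W_\Phi\,e(\nu)$ and $\deg\kappa>\deg\nu$.
\end{proposition}

\begin{proof}
We may assume $\nu\leadsto\kappa$. Put $e=e(\nu)$. A reflection $\sigma_\beta$ in \eqref{eq:jantzen} changes $x$ in one of three ways:
\begin{enumerate}
\item[(i)] it replaces $u>0$ by $-u$, and subtracts $2\bfe_u$ from $e$;
\item[(ii)] it replaces $u,v$ with $u+v>0$ by $-v,-u$, and subtracts $2(\bfe_u+\bfe_v)$;
\item[(iii)] it replaces $u$ by some $v<u$ with $|v|\in y$, and subtracts $\bfe_u-\bfe_v$.
\end{enumerate}
In each case $e-e(\kappa)$ is a positive multiple of a positive root $\gamma$ of type C on $\R^S$. Both vectors lie in $\R^T$ and have the same norm. Hence $\gamma\in\R^T$, $\langle e,\gamma\rangle>0$ and $e(\kappa)=\sigma_\gamma e$. If $\gamma\in\Phi$, such a reflection increases the length, and we are done.

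It remains to exclude $\gamma=2\bfe_t$ in type D. Then $\kappa$ arises from $\nu$ by replacing $t\in x$ with $-t$. This is achieved by (i) with $u=t$; by (ii) with $(u,v)=(t,0)$, if $z=1$; and by (iii) with $(u,v)=(t,-t)$, if $t\in y$. In type D exactly one of the last two is available. The weight it produces differs from the one produced by (i) by a reflection in $W_\fl$: the transposition of $0$ and $-t$, or the sign change of $t\in y$. So the two terms of \eqref{eq:jantzen} cancel, contrary to $\nu\leadsto\kappa$.
\end{proof}

\subsection{Mixed orbits}
We use the following properties of translation functors \cite[Ch.~7]{Hum}. Translation within a facet is an equivalence. So the elements of $S$ can be moved freely, as long as their order and multiplicities are kept. If $\bar\lambda$ lies in the closure of the facet of $\lambda$, write $\nu\mapsto\bar\nu$ for the map $w\lambda\mapsto w\bar\lambda$. The translation functor $\Theta$ is exact. It sends $M(\nu)$ to $M(\bar\nu)$ if $\bar\nu$ is $\fl$-regular, and to $0$ otherwise. It sends $V(\nu)$ to $V(\bar\nu)$ or to $0$, and each simple module of character $\bar\lambda$ is the image of exactly one simple module.

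\begin{proposition}\label{prop:mixed}
A mixed orbit contains a linkage class $\Lambda$ such that no simple module has class $\sum_{\nu\in\Lambda}\pm[M(\nu)]$. In particular $\Lambda$ has no complete BGG resolution.
\end{proposition}

\begin{proof}
Choose $c\in S_1$ and $a\in S_2$ with no element of $S_1\cup S_2$ between them. We first remove the elements of $S_3$ between them.

Let $t\in S_3$ be a neighbour of $c$ in $S$. We may assume that $|c-t|=1$, and that all other elements of $S\cup\{0\}$ are at distance at least $2$ from both. Let $\lambda'$ be the character in which the multiplicities of $c$ and $t$ are exchanged. Let $\theta$ be the functor of tensoring with $\bigwedge^2\C^{2n}$ and projecting to $\lambda'$.

The module $\theta M(\nu)$ has a generalized Verma flag. Its class is the sum of the $\chi(\nu+\xi)$, over the weights $\xi$ of $\bigwedge^2\C^{2n}$ with $\nu+\xi\in W\lambda'$. Such a $\xi$ must change two of the three coordinates $\pm t$ into $\pm c$. The result is $\fl$-regular only if these are in the two places not occupied by $c$, and it is then $\fl$-dominant. Thus $\theta M(\nu)=M(\nu')$ for a bijection $\nu\mapsto\nu'$ between the two orbits. The analogous functor in the other direction induces the inverse bijection. These functors are exact and mutually inverse on Grothendieck groups, so they send simple modules to simple modules. The assertion is therefore the same for $\lambda$ and $\lambda'$. Repeating this, we may assume that $c$ and $a$ are neighbours in $S$.

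Let $\bar\lambda$ be obtained by replacing $c$ with $a$. It lies in the closure of the facet of $\lambda$. Its orbit is non-empty, since $|S_3|+1\le n-k\le|S|-1$ by \eqref{eq:mixed}. Each weight in that orbit has exactly three preimages in $\Omega$, one for each place of $c$.

Suppose $\Theta V(\nu)\neq0$, and let $\nu_1\ne\nu$ be another preimage of $\bar\nu$. Then $\Theta M(\nu_1)=M(\bar\nu)$ has the composition factor $V(\bar\nu)$. Hence $V(\nu)$ is a composition factor of $M(\nu_1)$, and $\nu\prec\nu_1$. This shows two things. The three preimages of any weight lie in a single linkage class, and $\Theta V(\nu)=0$ whenever $\nu$ is maximal in its class.

Let $\Lambda$ contain the three preimages of some weight $\kappa$, and suppose $[V(\nu_0)]=\sum_{\nu\in\Lambda}\pm[M(\nu)]$. Then $\nu_0$ is the greatest element of $\Lambda$, so $\Theta V(\nu_0)=0$. But the coefficient of $[M(\kappa)]$ in $[\Theta V(\nu_0)]$ is a sum of three signs, hence non-zero.
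\end{proof}

\section{Construction of the operators}

\subsection{Double fibrations}
Let $\Omega$ be pure. Define a set of integers $A$ and a weight $\mu$ by
\begin{align*}
\text{(I)}\quad & A=\pm S_3\cup(-S_2), & \mu&=(A\pbar S),\\
\text{(II)}\quad & A=\pm S_3\cup\pm S_2\cup(-S_1), & \mu&=(A\pbar S_3),
\end{align*}
where in both cases $0$ is added to $A$ if $z=1$. Let $R=P_{|A|}$, with $P_0=G$.

\begin{proposition}\label{prop:datum}
The pair $(R,\mu)$ is a twistor datum. The map $w\mapsto\nu_w$ is a bijection from the surviving elements onto $\Omega$, and $d(w)=\deg\nu_w$.
\end{proposition}

\begin{proof}
Consider the orbit of $\mu$ for $\fr$. All its weights have the same second block. Their first blocks differ from $A$ only in the signs of the elements of $S_2$ in case (I), or of $S_1$ in case (II). So the grading element of $\fr$ takes its least value at $\mu$, which gives (T1). Conditions (T2) and (T3) follow from the last sentence of the proposition and Proposition \ref{prop:linkage}. We prove that sentence, writing $e=e(\nu_w)$.

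\emph{Case} (I). Here $w\mu=(A\pbar x'\pbar y)$, where $(x'\pbar y)$ is a signed permutation of $S$. It survives exactly when $x'\cap A=\emptyset$, and then $\nu_w=(A\cup x'\pbar y)$. Every $(x\pbar y)\in\Omega$ has $A\subseteq x$, so we obtain a bijection.

The length $l(w)$ is the number of positive roots of type C on $\R^S$ that are negative on $e'=\sum_{u\in x'}\bfe_u$. It is computed by \eqref{eq:pair}. Also
\[ p(w)=\#\{(a,u)\in A\times x':a>u\}. \]
The vector $e'$ equals $e$ on $T$, $1$ on $S_2$ and $0$ on $S_3$. If $S_2\neq\emptyset$, then $e$ has no zero entry on $T$. We compare the two counts.
\begin{itemize}
\item Let $c\in S_3$ and $u\in x'$. The pair $\{c,|u|\}$ contributes $0$, $1$ or $2$ to $l(w)$, according as $u>c$, $|u|<c$ or $u<-c$. This is the number of $a\in\{c,-c\}$ with $a>u$.
\item Let $c\in S_2$ and $t\in T$. The pair contributes $1$ to both counts if $t>c$ and $e_t=-1$, and nothing otherwise. Pairs inside $S_2$ contribute nothing.
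\item If $z=1$, then $a=0$ contributes $\#\{t:e_t=-1\}$ to $p(w)$. This cancels the contribution of the long roots to $l(w)$.
\end{itemize}
What remains of $l(w)-p(w)$ is $\deg\nu_w$.

\emph{Case} (II). Here $w\mu=(x\pbar B\pbar S_3)$ with $A=x\sqcup B$. It survives exactly when the entries of $(B\pbar S_3)$ have distinct non-zero absolute values. Every $(x\pbar y)\in\Omega$ has $x\subseteq A$, and $B=A\setminus x$ then satisfies this condition. So again we obtain a bijection. We have
\begin{align*}
l(w)&=\#\{(u,b)\in x\times B:u<b\},\\
p(w)&=\#\{b\in B:b>0\}+\#\{\{b,b'\}\subseteq B:b\ne b',\ b+b'>0\}\\
&\qquad+\#\{(u,b)\in(\pm S_3)\times B:u<b\}.
\end{align*}
The last term of $p(w)$ cancels the pairs in $l(w)$ with $u\in\pm S_3$. The first term cancels the pairs with $u=-b$. For $t\in T$ we have $\pm t\in x$ if $e_t=0$, and otherwise $e_tt\in x$ and $-e_tt\in B$. The remaining contributions to $l(w)-p(w)$ are as follows.
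\begin{itemize}
\item A pair $t>t'$ in $T$ contributes $0$ if $e_t=1$, and $|e_{t'}|$ if $e_t=0$. If $e_t=-1$, it contributes $2$ to $l(w)$ and $|e_{t'}|$ to $p(w)$. This agrees with \eqref{eq:pair}.
\item If $S_1\neq\emptyset$, then $-S_1\subseteq B$ and $e$ has no zero entry on $T$. A pair $c\in S_1$, $t\in T$ contributes $1$ to both counts if $t>c$ and $e_t=-1$, and nothing otherwise.
\item If $z=1$, then $u=0$ contributes $\#\{t:e_t=-1\}$ to $l(w)$.
\end{itemize}
The total is again $\deg\nu_w$.
\end{proof}

\subsection{Resolutions}
In the next lemma and theorem, $G$ and $P$ are arbitrary. The lemma is a variant of \cite[Thm.~2.8]{EH}.

\begin{lemma}\label{lem:resolution}
Let $N\in\cO^\fp$, and suppose $H_i(\fu^-,N)\cong\bigoplus_{\nu\in\Gamma_i}F(\nu)$ for antichains $\Gamma_i\subseteq\Omega$. Then $N$ has a resolution by $\fg$-modules $C_i=\bigoplus_{\nu\in\Gamma_i}M(\nu)$.
\end{lemma}

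\begin{proof}
List $\Gamma_0$ as $\nu_1,\nu_2,\ldots$ with $\nu_1(E)\geq\nu_2(E)\geq\cdots$, and lift each $F(\nu_i)$ to an $L$-submodule of $N$. Put $N^r=\sum_{i\le r}U(\fu^-)F(\nu_i)$. These subspaces exhaust $N$. Comparing eigenvalues of $E$ gives $\fu F(\nu_r)\subseteq N^{r-1}$. So $N^r$ is a $\fg$-submodule, and $N^r/N^{r-1}$ is a quotient of $M(\nu_r)$.

Every composition factor $V(\kappa)$ of $N$ therefore has $\kappa\preceq\nu_i$ for some $i$. As $\Gamma_0$ is an antichain, $\nu_r\prec\kappa$ is impossible. By \eqref{eq:ext}, $\Ext^1(M(\nu_r),N^{r-1})=0$, so $M(\nu_r)\to N^r/N^{r-1}$ lifts to $N^r$. We obtain a surjection $C_0\to N$, which is bijective on $H_0$ by dimension. Since $C_0$ is free over $U(\fu^-)$, its kernel $N_1$ has $H_i(\fu^-,N_1)\cong H_{i+1}(\fu^-,N)$ for all $i\ge0$. Repeat the argument with $N_1$. The process stops, because a module of $\cO^\fp$ with $H_0=0$ is zero.
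\end{proof}

Let $\Pi_i$ be the derived Bernstein functors from $(\fg,L\cap L_R)$-modules to $(\fg,L)$-modules. We use two facts from \cite{EW} and \cite[Ch.~III--IV]{KV}. The first is the algebraic Bott theorem, induced from $\fp$ to $\fg$:
\[ \Pi_iM_\fq(w\mu)\cong M(\nu_w)\quad\text{if $w$ survives and } i=q-p(w), \]
and $\Pi_iM_\fq(w\mu)=0$ otherwise. The second is Zuckerman duality:
\[ \Pi_i(M^\vee)\cong(\Pi_{2q-i}M)^\vee\qquad\text{for }M\in\cO^\fq . \]

\begin{theorem}\label{thm:construction}
Let $(R,\mu)$ be a twistor datum and put $N=\bigoplus_{\nu\in\Omega_0}V(\nu)$. Then $N$ has a resolution $C_\bullet$ with $C_i=\bigoplus_{\nu\in\Omega_i}M(\nu)$. It can be chosen as a direct sum of resolutions of the simple summands of $N$.
\end{theorem}

\begin{proof}
Apply the total derived functor of $\Pi_0$ to Lepowsky's resolution of $M_\fr(\mu)$. This gives a spectral sequence converging to $\Pi_\bullet M_\fr(\mu)$, whose first page consists of the $M(\nu_w)$ in total degrees $q+d(w)$. By (T2), $\Pi_iM_\fr(\mu)=0$ for $i<q$. By (T1), $M_\fr(\mu)$ is self-dual. Hence $\Pi_iM_\fr(\mu)=0$ also for $i>q$, and $N_0=\Pi_qM_\fr(\mu)$ is a self-dual object of $\cO^\fp$.

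Now compose the total derived functor with $\C\otimes^{\mathrm L}_{U(\fu^-)}-$. The resulting spectral sequence converges to $H_{\bullet-q}(\fu^-,N_0)$. Its first page consists of the $F(\nu_w)$ in total degrees $q+d(w)$. These $L$-modules are pairwise non-isomorphic, so all differentials vanish. Thus $H_i(\fu^-,N_0)\cong\bigoplus_{\nu\in\Omega_i}F(\nu)$.

By (T3) and Lemma \ref{lem:resolution}, $N_0$ is a quotient of $C_0$. By self-duality it also embeds in $C_0^\vee$. A non-zero map $M(\nu)\to M(\kappa)^\vee$ exists only for $\nu=\kappa$, and its image is simple. So $N_0$ is a direct sum of modules $V(\nu)$ with distinct $\nu\in\Omega_0$. The formula for $H_0$ shows that all of them occur, so $N_0\cong N$. Apply Lemma \ref{lem:resolution} to each summand.
\end{proof}

\begin{definition}
The \emph{singular BGG complex} of a twistor datum is the complex $\cC^\bullet$ of $G$-invariant differential operators on $G/P$ dual to $C_\bullet$. Its terms are $\cC^i=\bigoplus_{\nu\in\Omega_i}\cO_\fp(\nu)$.
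\end{definition}

\begin{theorem}\label{thm:classification}
Let $G/P=\iGr(k,2n)$, $1\le k\le n$, and let $\Omega$ be the orbit of an integral weight. Every linkage class in $\Omega$ has a complete BGG resolution if and only if $\Omega$ is pure. In that case the linkage classes are the $W_\Phi$-orbits, of which there are one or two, and $M(\nu)$ occurs in degree $\deg\nu$.
\end{theorem}

\begin{proof}
Mixed orbits are excluded by Proposition \ref{prop:mixed}. Let $\Omega$ be pure. By Proposition \ref{prop:datum} and Theorem \ref{thm:construction}, the modules $V(\nu_0)$ with $\deg\nu_0=0$ have resolutions that together use each $M(\nu)$, $\nu\in\Omega$, once. Taking Euler characteristics shows that the weights in the resolution of $V(\nu_0)$ are $\preceq\nu_0$. By Proposition \ref{prop:linkage}, each linkage class lies in one $W_\Phi$-orbit. Each such orbit has exactly one element of degree $0$. So the resolution of $V(\nu_0)$ uses precisely the $W_\Phi$-orbit of $\nu_0$, and this orbit is a linkage class.
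\end{proof}

\section{Exactness of the singular BGG complex}

\subsection{A vanishing theorem}
Let $G$, $P$ and $R$ be arbitrary. Fix a $K$-invariant Hermitian norm on $\fu^-$. Call a non-empty open set $X\subseteq U^-$ \emph{good} in each of the following cases:
\begin{enumerate}
\item[(a)] $X=U^-$;
\item[(b)] $X=\{u:|\log u|<\varepsilon\}$, with $\varepsilon$ sufficiently small;
\item[(c)] $\fu$ is abelian and $X$ is convex.
\end{enumerate}
Good sets are Stein. When $X$ is a bounded symmetric domain in its Harish-Chandra realization, $Z$ is a flag domain, and the vanishing below is contained in the work of Schmid and Wolf \cite{SW}.

\begin{theorem}\label{thm:vanishing}
Let $X$ be good. Then the fibres of $\eta\colon Y\to Z$ are smoothly contractible, and
\[ H^i(Z,\mathcal F)=0\qquad\text{for all }i>q\text{ and all coherent sheaves }\mathcal F . \]
Moreover, $H^q(Z,\mathcal L)\neq0$ for some homogeneous line bundle $\mathcal L$.
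\end{theorem}

\begin{proof}
By the Andreotti--Grauert theorem \cite{AG}, the vanishing follows if $Z$ has a smooth exhaustion function whose Levi form has at least $\dim Z-q$ positive eigenvalues at every point. We construct such a function $\psi$.

The twistor space of the big cell is $Z_\infty=U^-L/(U^-\cap R)(L\cap R)$. It has a holomorphic submersion $\pi\colon Z_\infty\to\Fb$, and $\pi\circ\eta$ is the projection $U^-\times\Fb\to\Fb$. Put $\fa=\fu^-\cap\fu_R^-$ and $\fa'=\fu^-\cap\fr$, so that $\fu^-=\fa\oplus\fa'$. For $g\in K$, the map
\[ \gamma_g\colon\fa\times\fa'\to U^-,\qquad \gamma_g(v,v')=g\exp(v)\exp(v')g^{-1}, \]
is biholomorphic. The group $K$ is transitive on $\Fb$, and
\[ \eta\bigl(\gamma_g(v,v'),\,gQ\bigr)=g\exp(v)R . \]
So $v$ is a holomorphic coordinate on $\pi^{-1}(gQ)$, and over $gQ$ the map $\eta$ is the linear projection $(v,v')\mapsto v$. As a smooth manifold, $Z_\infty=K\times_{K\cap R}\fa$. The fibres of $\pi$ have codimension $q$. Hence it suffices to find a smooth exhaustion function with positive definite real Hessian in $v$, for every $g$.

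In case (a), take $\psi(g\exp(v)R)=|v|^2$. The fibres of $\eta$ are copies of $\fa'$.

In cases (b) and (c) we first find a smooth proper function $\varphi\colon X\to[0,\infty)$ such that, for every $g\in K$, the set $\gamma_g^{-1}(X)$ is convex and $\varphi\circ\gamma_g$ has positive definite real Hessian.

In case (b), the function $r(u)=|\log u|^2$ is proper and vanishes only at the identity. The composite $r\circ\gamma_g$ is independent of $g$, and equals $|v+v'|^2$ up to terms of order at least three. So its Hessian is positive definite on a convex neighbourhood of $0$. For small $\varepsilon$ this neighbourhood contains $\gamma_g^{-1}(X)$, and we take $\varphi=(\varepsilon^2-r)^{-1}$.

In case (c), each $\gamma_g$ is linear. Exhaust $X$ by compact convex sets $X_i$ with $X_i\subset\operatorname{int}X_{i+1}$. Choose smooth convex functions $f_i\geq0$ that vanish on $X_i$ and are at least $i$ outside $X_{i+1}$. They are obtained by mollifying and scaling the distance to a small neighbourhood of $X_i$. Take $\varphi=|u|^2+\sum_if_i$, a locally finite sum on $X$.

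In both cases the fibres of $\eta\colon Y\to Z$ are convex in the coordinate $v'$, hence smoothly contractible. Define
\[ \psi(\zeta)=\min\{\varphi(\tau(\xi)):\xi\in Y,\ \eta(\xi)=\zeta\}. \]
The minimum exists because $\varphi\circ\tau$ is proper. The set $\{\psi\le c\}$ is the image under $\eta$ of $\{\varphi\le c\}\times\Fb$, so it is compact. In coordinates,
\[ \psi(g\exp(v)R)=\min_{v'}\varphi(\gamma_g(v,v')). \]
This minimum is attained at a unique critical point, which is non-degenerate. By the implicit function theorem it depends smoothly on $(g,v)$, so $\psi$ is smooth. The Hessian of $\psi$ in $v$ is a Schur complement of the Hessian of $\varphi\circ\gamma_g$, hence positive definite. This proves the vanishing.

Finally, $\eta$ embeds any fibre of $\tau\colon Y\to X$ as a compact submanifold $\Fb_0\subseteq Z$ of dimension $q$. If $\mathcal L^{-1}$ is a sufficiently ample line bundle on $G/R$, then $H^q(\Fb_0,\mathcal L)\neq0$ by Serre duality. The restriction $H^q(Z,\mathcal L)\to H^q(\Fb_0,\mathcal L)$ is onto, because $H^{q+1}(Z,\mathcal I_{\Fb_0}\otimes\mathcal L)=0$.
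\end{proof}

\subsection{Exactness}
The first step of the next proof is an analytic form of the Kempf--Lascoux--Weyman technique \cite{Wey}. It replaces the diagram chases of \cite{PS,Mr}.

\begin{theorem}\label{thm:exact}
Let $(R,\mu)$ be a twistor datum for $G/P$. Let $X\subseteq U^-$ be a Stein open set such that the fibres of $\eta\colon Y\to Z$ are smoothly contractible. Then
\[ H^i(\Gamma(X,\cC^\bullet))\cong H^{q+i}(Z,\cO_\fr(\mu))\qquad\text{for all }i, \]
and for $i=0$ this is an isomorphism of $\fg$-modules. The complex $\cC^\bullet$ is exact in positive degrees over every good set, and as a complex of sheaves on $G/P$.
\end{theorem}

\begin{proof}
\emph{Step 1: a finite model for the twistor cohomology.}
On $U^-\times\Fb$, the bundle of $\cO_\fq(w\mu)$ is the pull-back of a homogeneous bundle $\mathcal E_w$ on $\Fb$. The differential $\delta$ is $U^-$-invariant. So it is a finite sum of products of a left-invariant operator on $U^-$ and a holomorphic differential operator on $\Fb$.

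Let $\mathcal A=\bigoplus_{w,b}\mathcal A^{0,b}(\Fb,\mathcal E_w)$ be the Fr\'echet space of Dolbeault forms, graded by $l(w)+b$. The holomorphic maps $X\to\mathcal A$ form a double complex with differential $\bar\partial_\Fb+\delta$, with the usual signs. It is a subcomplex of the Dolbeault double complex of $\Delta^\bullet$ on $Y$. Since $X$ is Stein, the K\"unneth formula shows that the inclusion is a quasi-isomorphism on each column. So the total cohomology is
\[ H^\bullet(Y,\eta^{-1}\cO_\fr(\mu))\cong H^\bullet(Z,\cO_\fr(\mu)). \]

Choose $K$-invariant metrics, and let $\mathcal H\subset\mathcal A$ be the space of harmonic forms. By Bott's theorem, its part of degree $q+i$ is $\bigoplus_{\nu\in\Omega_i}F(\nu)^*$. Hodge theory gives continuous $K$-equivariant maps $\iota\colon\mathcal H\to\mathcal A$, $\varpi\colon\mathcal A\to\mathcal H$ and $h\colon\mathcal A\to\mathcal A$ with $1-\iota\varpi=\bar\partial h+h\bar\partial$. The operator $h\delta$ is nilpotent, since it raises $l(w)$. By the homological perturbation lemma \cite{Cra}, the total complex is homotopy equivalent to $\cO(X)\otimes\mathcal H$ with differential
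\[ D=\sum_{r\ge0}(-1)^r\varpi\,\delta(h\delta)^r\iota . \]
The equivalences are $\iota'=\sum_r(-h\delta)^r\iota$ and $\varpi'=\sum_r\varpi(-\delta h)^r$.

The operator $D$ is a matrix with entries in $U(\fu^-)$, independent of $X$. It is $K$-equivariant, hence $L$-equivariant. So there is an $L$-equivariant complex of free $U(\fu^-)$-modules $\widetilde C_i=U(\fu^-)\otimes\bigoplus_{\nu\in\Omega_i}F(\nu)$ with
\begin{equation}\label{eq:model}
H^i\bigl(\Hom_{U(\fu^-)}(\widetilde C_\bullet,\cO(X))\bigr)\cong H^{q+i}(Z,\cO_\fr(\mu)).
\end{equation}

\emph{Step 2: comparison with $C_\bullet$.}
Take $X=U^-$. By Theorem \ref{thm:vanishing}, the left side of \eqref{eq:model} vanishes for $i>0$. The operator $D$ preserves the grading by $E$, and the eigenvectors of $E$ are the weighted homogeneous polynomials. Taking homogeneous Taylor components shows that the polynomial subcomplex is also exact in positive degrees. It is the graded dual of $\widetilde C_\bullet$. Hence $\widetilde C_\bullet$ is a free resolution of $\widetilde N=H_0(\widetilde C_\bullet)$.

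The graded dual of $\widetilde N$ is the space of polynomial solutions of $Df=0$ in degree $0$. Under \eqref{eq:model}, which is equivariant for $U^-$ and $K$, this is the space of $E$-finite vectors in $H^q(Z_\infty,\cO_\fr(\mu))$. The Lie algebra $\fg$ acts on that cohomology group by Lie derivatives, and preserves the $E$-finite vectors. So the actions of $\fu^-$ and $\fl$ on $\widetilde N$ extend to an action of $\fg$. The eigenspaces of $E$ are finite-dimensional and its eigenvalues are bounded above, so $\widetilde N\in\cO^\fp$.

The complexes $\widetilde C_\bullet$ and $C_\bullet$ have the same terms as $L$-modules. Therefore $\widetilde N$ has the same character, and the same composition factors, as $N=\bigoplus_{\nu\in\Omega_0}V(\nu)$. By (T3) there are no extensions between these factors, so $\widetilde N\cong N$. Thus $\widetilde C_\bullet$ and $C_\bullet$ are two free resolutions of one $U(\fu^-)$-module. By \eqref{eq:duality} and \eqref{eq:model}, for every $X$ as in the statement,
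\[ H^i(\Gamma(X,\cC^\bullet))\cong\Ext^i_{U(\fu^-)}(N,\cO(X))\cong H^{q+i}(Z,\cO_\fr(\mu)). \]

\emph{Step 3: equivariance.}
For $i=0$ we have two actions of $\xi\in\fg$ on the solution space $\Hom_{U(\fu^-)}(N,\cO(X))$. One is the Lie derivative on $\cC^0$. The other is $\varpi'\circ\mathrm{Lie}_\xi\circ\iota'$. Both are given by holomorphic differential operators on $U^-$, and by Step 2 they agree on polynomial solutions. Every finite jet of a solution is the jet of a polynomial solution: translate the point to the identity, and take homogeneous components. So the two actions agree.

Exactness over good sets now follows from Theorem \ref{thm:vanishing}. The balls (b) form a neighbourhood basis of the base point, so the complex of stalks at that point is exact in positive degrees. By $G$-invariance the same holds at every point.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Omega$ be a pure orbit for $\iGr(k,2n)$, and let $(R,\mu)$ be as in Proposition \ref{prop:datum}. There is a complex of invariant differential operators with terms
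\[ \cC^i=\bigoplus_{\nu\in\Omega,\ \deg\nu=i}\cO_\fp(\nu), \]
a direct sum of one complex for each linkage class, which is locally exact in positive degrees. For every good $X$, the sequence
\[ 0\to H^q(Z,\cO_\fr(\mu))\to\Gamma(X,\cC^0)\to\Gamma(X,\cC^1)\to\cdots \]
is exact. For $k=n$ this applies to every integral character with non-empty orbit, and to every convex open subset $X$ of the big cell.
\end{corollary}

In the examples we write $\nu$ for $\cO_\fp(\nu)$.

\begin{example}
For $k=n=6$ and the character $(4,3,2,2,1,1)$, the complex is
\begin{multline*}
(4,3,2,1,-1,-2\pbar)\to(4,2,1,-1,-2,-3\pbar)\\
\to(3,2,1,-1,-2,-4\pbar)\to(2,1,-1,-2,-3,-4\pbar),
\end{multline*}
with operators of orders $3$, $1$, $3$. The kernel of the first operator is $H^8$ of an open subset of $\iGr(2,12)$.
\end{example}

\begin{example}
On $\iGr(2,8)$, the character $(3,2,1,0)$ is orthogonal to the long simple root, the semi-regular case excluded in \cite{HM}. We obtain
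\[ (3,0\pbar2,1)\to(2,0\pbar3,1)\to\begin{matrix}(1,0\pbar3,2)\\ \oplus\\ (0,-1\pbar3,2)\end{matrix}\to(0,-2\pbar3,1)\to(0,-3\pbar2,1), \]
with ranks $3,8,10,8,3$. On $\iGr(3,8)$, the character $(2,2,1,1)$ falls under case (II) and gives
\[ (2,1,-1\pbar2)\to(2,1,-2\pbar1)\oplus(2,-1,-2\pbar1)\to(1,-1,-2\pbar2). \]
\end{example}

\begin{example}
Theorem \ref{thm:exact} also applies to some mixed orbits. Let $k=2<n$, $S_2=\{a\}$, $S_3=\emptyset$ and $z=0$, the setting of \cite{HM}. Take $R=P_1$ and $\mu=(\pm a\pbar S)$. Then $M_\fr(\mu)$ is simple \cite[\S1.3]{HM}. The weight $w\mu=(\mu_1\pbar u\pbar y)$ survives when $u\neq\mu_1$, and
\[ d(w)=\#\{v\in\pm S:v>u,\ v\neq\mu_1\}. \]
These degrees are distinct, so each sign gives a twistor datum and a locally exact complex. The two complexes overlap, as those of \cite{HM} do. We do not determine, for a general mixed orbit, which simple modules have resolutions that use only a part of their linkage class.
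\end{example}

\subsection{The conjectures}
Take $G/P=\iGr(n,2n)$ and $G/R=\iGr(s,2n)$. Then $\Fb$ is the Grassmannian of $s$-planes in $\C^n$, and $q=s(n-s)$. The first conjecture in \cite[\S4.1]{Mr} concerns $s=1$. It asserts that coherent cohomology vanishes in degrees $\geq n$ for suitable arbitrarily small $X$. The second asserts vanishing in degrees greater than $s(n-s)-s(s-1)/2$, when $X$ is the big cell, a ball or a polydisc. Theorem \ref{thm:vanishing} decides both.

\begin{corollary}\label{cor:conj}
Let $X$ be any non-empty convex open subset of the big cell of $\iGr(n,2n)$. Then the largest $i$ such that $H^i(Z,\mathcal F)\ne0$ for some coherent sheaf $\mathcal F$ is $s(n-s)$. Hence the first conjecture holds, and so does the local exactness of the complexes of \cite{Mr}, which it implies. The second conjecture fails for every $s\geq2$, even for homogeneous line bundles, and holds with the bound $s(n-s)$.
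\end{corollary}

The smaller bound is not needed for higher singularities. Our weight $\mu$ has $-S_2$ in front of the bar, where \cite{Mr} takes the positive value. With this choice the first term of the complex lies in degree exactly $q$.

\end{document}
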